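\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\HS}{\mathrm{HS}}

\title{A short proof of the Lifshitz tail for the Anderson Hamiltonian
with two-dimensional white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Matsuda's theorem that the Anderson Hamiltonian with
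white noise in the plane has an integrated density of states whose left tail
decays exponentially, at the rate set by Ladyzhenskaya's constant. One second
moment computation shows that on a small box, with probability at least one half,
the renormalized quadratic form is nearly that of the Laplacian. Gaussian
isoperimetry and the Cameron--Martin formula turn this into sharp upper and lower
tail bounds. No result on singular stochastic PDEs, self-intersection local times
or large deviations is used.

\medskip\noindent
\emph{MSC 2020} -- 60H25, 60G15, 35J10, 35P20, 82B44.
\end{abstract}

\tableofcontents

\section{Introduction}

\textbf{Background.}
Let $\xi$ be white noise on $\R^2$. The \emph{Anderson Hamiltonian}
$-\frac12\Delta-\xi$ is defined by smoothing the noise, adding a divergent
constant and passing to the limit. Allez and Chouk \cite{AC} did this on the
torus, and Labb\'e \cite{Labbe} and Chouk and van Zuijlen \cite{CvZ} did it on
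boxes with Dirichlet boundary conditions. The \emph{integrated density of states}
(IDS) $N(\lambda)$ is the limiting number of eigenvalues below $\lambda$ per unit
area in a large box. Its decay as $\lambda\to-\infty$ is the \emph{Lifshitz tail}.

Matsuda \cite{Matsuda} proved that the IDS exists and found its tail. That proof
expresses the Laplace transform of the IDS, by way of the parabolic Anderson
model, through the self-intersection local time of a Brownian bridge. It then
extends to bridges the large deviation theorem of Bass and Chen \cite{BC}, and it
takes the lower bound from the eigenvalue estimates of \cite{CvZ}. A second proof
is due to Matsuda and van Zuijlen \cite{MvZ}, who treat much more general
potentials. They use Besov estimates, an auxiliary Neumann operator and a
superadditive ergodic theorem to construct the IDS and to reduce its tail to that
of the lowest eigenvalue, which they quote from Hsu and Labb\'e \cite{HsuLabbe}.

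Both proofs therefore depend on a sharp tail estimate for the lowest eigenvalue.
In \cite{CvZ,HsuLabbe} this comes from a large deviation principle for the
enhanced noise, the continuity of the eigenvalues in that noise, and a study of
the rate function. The recent work of Hsu \cite{Hsu} dispenses with paracontrolled
calculus and regularity structures but keeps this scheme.

\medskip\noindent
\textbf{Main result.}
We give a direct proof of the whole theorem, including the eigenvalue estimate.
Let $\lambda_1(Q_L)\le\lambda_2(Q_L)\le\cdots$ be the Dirichlet eigenvalues of the
Anderson Hamiltonian on $Q_L:=(-\frac L2,\frac L2)^2$
(Definition~\ref{def:eigenvalues}), and put
$N_L(\lambda):=L^{-2}\#\{n:\lambda_n(Q_L)\le\lambda\}$. Let $\kappa$ be the
smallest constant in Ladyzhenskaya's inequality
\begin{equation}\label{eq:lady}
  \norm{f}_4^4\le\kappa\,\norm{f}_2^2\,\norm{\nabla f}_2^2,\qquad f\in H^1(\R^2).
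\end{equation}

\begin{theorem}[Matsuda \cite{Matsuda}]\label{thm:main}
There is a deterministic measure $N(d\lambda)$ such that, almost surely,
$N_L(d\lambda)\to N(d\lambda)$ vaguely as $L\to\infty$. Its distribution function
$N(\lambda):=N((-\infty,\lambda])$ satisfies
\begin{equation}\label{eq:tail}
  \lim_{\lambda\to-\infty}\frac{1}{-\lambda}\log N(\lambda)=-\kappa^{-1}.
\end{equation}
\end{theorem}

The logarithmic tail of the lowest eigenvalue, known from \cite{CvZ,HsuLabbe},
comes out of the same argument.

\begin{corollary}\label{cor:main}
For every $L>0$,
$\lim_{\lambda\to-\infty}(-\lambda)^{-1}\log\P(\lambda_1(Q_L)\le\lambda)=-\kappa^{-1}$.
\end{corollary}

The idea is as follows. If $\norm h_2=t$ and $\norm g_2=1$, then \eqref{eq:lady}
gives
\begin{equation}\label{eq:idea}
  \frac12\norm{\nabla g}_2^2-\int hg^2
  \ge\frac12\norm{\nabla g}_2^2-\sqrt\kappa\,t\,\norm{\nabla g}_2
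  \ge-\frac{\kappa t^2}{2}.
\end{equation}
Shifting the white noise by $h$ costs a factor $e^{-t^2/2}$ in probability, and
this equals $e^{\lambda/\kappa}$ at the energy $\lambda=-\kappa t^2/2$. For large
$t$, equality nearly holds in \eqref{eq:idea} for functions of very small support.
So we lose nothing by working on a small box, where the unshifted noise is a small
perturbation after the substitution $f=e^Wg$ for a suitable field $W$. We need
this smallness only on an event $A$ of probability $\frac12$, and a second moment
provides it. To treat the noise $\omega+h$ with $\omega\in A$, we keep the
substitution that belongs to $\omega$ and regard $h$ as an ordinary $L^2$
potential. The rare event then never interacts with the renormalization. The
resulting bound covers all the eigenvalues at once, so it also gives the
integrability needed to construct the IDS.

\begin{remark}\label{rem:credit}
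The ingredients have the following origins. The exponential substitution is due to
Hairer and Labb\'e \cite{HL}, and it was applied to the Anderson Hamiltonian and
its form in \cite{GUZ,MvZ,MO}. That a small box means weak noise is the scaling
observation of \cite{AC,Labbe}. Obtaining sharp tails from one event of positive
probability, by isoperimetry and Cameron--Martin shifts, is a classical method; see
Ledoux \cite{Ledoux}, and Friz and Oberhauser \cite{FO} for rough paths.
Lemma~\ref{lem:HS} is the Birman--Schwinger--Rollnik bound \cite{Simon}.
Section~\ref{sec:ids} follows the bracketing approach of Kirsch and Martinelli
\cite{KM}, with IMS localization \cite[Section~3.1]{CFKS} in place of Neumann
conditions. Such localization is used for the lowest eigenvalue in
\cite{GK,CvZ,HsuLabbe}. Finally, \eqref{eq:idea} is the optimal fluctuation
heuristic of the physics literature; see Cardy \cite{Cardy}.

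What this paper adds is the reduction of the theorem to
Proposition~\ref{prop:comparison}, and the proof of that proposition by one
covariance formula in place of estimates on products of distributions. We do not
recover the formula of \cite{Matsuda} for the Laplace transform of $N$, which is
not part of Theorem~\ref{thm:main}.
\end{remark}

\noindent
\textbf{Structure of the paper.}
Section~\ref{sec:setting} defines the eigenvalues and states the classical
probabilistic facts that we use. Section~\ref{sec:small} proves the tail bounds on
a small box, and Section~\ref{sec:ids} deduces Theorem~\ref{thm:main}.
Appendix~\ref{sec:convergence} shows that the same covariance formula also gives
the existence of the renormalized eigenvalues. A reader who accepts their
definition can skip it.

\medskip\noindent
\textbf{Notation.}
\begin{itemize}
\item A \emph{box} is a translate of some $Q_L$. Functions are real valued, and
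elements of $H^1_0(Q)$ are extended by zero. The $L^p$ norm is $\norm{\cdot}_p$,
and $\abs{\cdot}$ is the Euclidean norm of a vector or a matrix.
\item $p_t(x):=(2\pi t)^{-1}e^{-\abs x^2/(2t)}$. For $\eps\in(0,1)$ we put
$h_\eps:=h*p_{\eps/2}$ and $c_\eps:=\frac1{2\pi}\log\eps^{-1}$.
\item $C$ is an absolute constant that may change from line to line. In
particular, it never depends on $\eps$.
\end{itemize}

\section{White noise and Anderson Hamiltonian}\label{sec:setting}

Let $\P$ be the law of white noise on $\Omega:=\mathcal S'(\R^2)$, and let
$\xi(\omega):=\omega$. Thus $\langle\xi,h\rangle$ is a centered Gaussian variable
of variance $\norm h_2^2$. For a box $Q$ and $f\in H^1_0(Q)$, put
\[
  q_\eps(f)=q^\omega_\eps(f):=\frac12\int\abs{\nabla f}^2-\int(\omega_\eps-c_\eps)f^2 .
\]
The Dirichlet eigenvalues of $-\frac12\Delta-\xi_\eps+c_\eps$ on $Q$ are given by
the min--max formula
\begin{equation}\label{eq:minmax}
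  \lambda_n^\eps(Q)=\inf_{\substack{F\subseteq H^1_0(Q)\\ \dim F=n}}\
  \sup_{f\in F\setminus\{0\}}\frac{q_\eps(f)}{\norm f_2^2}.
\end{equation}

\begin{definition}\label{def:eigenvalues}
The eigenvalues of the Anderson Hamiltonian on $Q$ are the limits in probability
$\lambda_n(Q):=\lim_{\eps\to0}\lambda_n^\eps(Q)$. We write
$\nu(Q,\lambda):=\#\{n:\lambda_n(Q)\le\lambda\}$, so that
$N_L(\lambda)=L^{-2}\nu(Q_L,\lambda)$.
\end{definition}

These are the eigenvalues considered in \cite{Matsuda}. The limits exist by
\cite{Labbe,CvZ}, or by Appendix~\ref{sec:convergence}. Another convention for the
finite part of $c_\eps$ would only translate $N$, which does not affect
Theorem~\ref{thm:main}.

\begin{remark}
Since each $N_L$ is defined up to a null set, we let $L\to\infty$ in a fixed
countable unbounded set, as in \cite{Matsuda}. This set is arbitrary. For a
version of the eigenvalues that is monotone in the box, as in \cite{HsuLabbe},
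convergence along all real $L$ follows by comparing $Q_L$ with
$Q_{\lfloor L\rfloor}$ and $Q_{\lceil L\rceil}$.
\end{remark}

We use four classical facts.
\begin{enumerate}[(i)]
\item \emph{The Cameron--Martin formula} \cite[Section~2.4]{Bogachev}. If
$h\in L^2(\R^2)$ and $F(\xi+h)$ is integrable, then
\begin{equation}\label{eq:CM}
  \E\big[e^{\langle\xi,h\rangle}F(\xi)\big]=e^{\norm h_2^2/2}\,\E[F(\xi+h)].
\end{equation}
In particular, for a Borel set $A$ with $A=-A$,
\begin{equation}\label{eq:shift}
  \P(A+h)=e^{-\norm h_2^2/2}\,\E\big[\mathbf 1_A\cosh\langle\xi,h\rangle\big]
  \ge e^{-\norm h_2^2/2}\,\P(A).
\end{equation}

\item \emph{The isoperimetric inequality} of Borell and Sudakov--Tsirelson
(\cite{Borell}, \cite[Section~4.3]{Bogachev}). Let $A$, $B$ be Borel sets and
$t\ge0$. If $\P(A)\ge\frac12$ and $\omega+h\notin B$ whenever $\omega\in A$ and
$\norm h_2\le t$, then
\begin{equation}\label{eq:borell}
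  \P(B)\le e^{-t^2/2}.
\end{equation}

\item \emph{Dudley's entropy bound} \cite[Chapter~6]{Ledoux}. If $X$ is a
continuous centered Gaussian field on $Q_r$ with $X(0)=0$ and
$\E\abs{X(x)-X(y)}^2\le\sigma^2\abs{x-y}$, then
\begin{equation}\label{eq:dudley}
  \E\sup_{Q_r}\abs X\le C\sigma\sqrt r.
\end{equation}
(Scale to $\sigma=r=1$, where the covering numbers at radius $u$ are $O(u^{-4})$.)

\item \emph{Wiener's ergodic theorem} \cite[Section~6.2]{Krengel}. White noise is
mixing under translations. Hence, for $\ell>0$ and measurable $F\ge0$, almost
surely
\begin{equation}\label{eq:ergodic}
  \lim_{j\to\infty}\frac1{(2j+1)^2}\sum_{k\in\Z^2,\ \abs k_\infty\le j}
  F\big(\xi(\cdot+\ell k)\big)=\E[F].
\end{equation}
The case $\E[F]=\infty$ follows from the integrable case by truncation.
\end{enumerate}

\section{Anderson Hamiltonian on a small box}\label{sec:small}

The goal of this section is Theorem~\ref{thm:small}. We work at a fixed
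$\eps\in(0,1)$, so that all fields are smooth, and we prove bounds that do not
depend on $\eps$.

\begin{definition}
We put $Y:=(1-\frac12\Delta)^{-1}\xi_\eps$ and
\[
  W:=Y-Y(0),\qquad Z:=Y+\tfrac12\abs{\nabla Y}^2-c_\eps,\qquad V:=e^{2W}Z .
\]
\end{definition}

The field $Y$ is the convolution of $\xi$ with a Schwartz function, so these
fields are defined for every $\omega$. The map $g\mapsto e^Wg$ is a linear
bijection of $H^1_0(Q)$. Expanding the square and integrating the cross term by
parts gives
\[
  \int\abs{\nabla(e^Wg)}^2
  =\int e^{2W}\abs{\nabla g}^2-\int e^{2W}\big(\abs{\nabla Y}^2+\Delta Y\big)g^2 .
\]
Since $\frac12\Delta Y+\xi_\eps=Y$, it follows that
\begin{equation}\label{eq:transform}
  q_\eps(e^Wg)=\frac12\int e^{2W}\abs{\nabla g}^2-\int Vg^2 .
\end{equation}

The covariance of $Y$ is $\E[Y(x)Y(y)]=R(x-y)$, where
\[
  R(x)=R_\eps(x):=\frac1{(2\pi)^2}\int_{\R^2}e^{ik\cdot x}\,
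  \frac{e^{-\eps\abs k^2/2}}{(1+\abs k^2/2)^2}\,dk .
\]
The function $(1+\abs k)(1+\abs k^2/2)^{-2}$ is in $L^1$, and
$\abs k^2(1+\abs k^2/2)^{-2}$ is in $L^{4/3}$. The Hausdorff--Young inequality
therefore gives
\begin{equation}\label{eq:R}
  \norm R_\infty+\norm{\nabla R}_\infty+\norm{\nabla^2R}_4\le C .
\end{equation}
The constant $c_\eps$ enters only through the mean of $Z$. Substituting
$s=\abs k^2/2$, we find
\begin{equation}\label{eq:gamma}
  \gamma_\eps:=\E[Z(x)]
  =\frac1{2\pi}\int_0^\infty\frac{s\,e^{-\eps s}}{(1+s)^2}\,ds-c_\eps .
\end{equation}
This is bounded for $\eps\in(0,1)$ and converges as $\eps\to0$, because
$s(1+s)^{-2}-s^{-1}\mathbf 1_{\{s>1\}}$ is integrable and
$\int_\eps^\infty e^{-u}u^{-1}du-\log\eps^{-1}$ converges.

\begin{lemma}\label{lem:covariance}
For all $x,y\in\R^2$ we have
$\abs{\E[V(x)V(y)]}\le C\big(1+\abs{\nabla^2R(x-y)}^2\big)$.
\end{lemma}

\begin{proof}
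Fix $x,y$ and put $U:=2W(x)+2W(y)$, so that $V(x)V(y)=e^UZ(x)Z(y)$. We have
$U=\langle\xi,h\rangle$ for some $h\in L^2(\R^2)$. Replacing $\xi$ by $\xi+h$
replaces $Y$ by $Y+m$, where
\[
  m(z):=\E[UY(z)]=2R(z-x)+2R(z-y)-4R(z).
\]
It therefore replaces $Z$ by $Z_0+Z_1+Z_2$, where
\[
  Z_0:=\gamma_\eps+m+\tfrac12\abs{\nabla m}^2,\qquad
  Z_1:=Y+\nabla m\cdot\nabla Y,\qquad
  Z_2:=\tfrac12\big(\abs{\nabla Y}^2-\E\abs{\nabla Y}^2\big).
\]
Here $Z_0$ is deterministic, $Z_1$ is odd in $\xi$, and $Z_2$ is even and centered.
So $\E[Z_i(x)Z_j(y)]=0$ for $i\ne j$. Recall that
$\operatorname{Cov}(X_1^2,X_2^2)=2\E[X_1X_2]^2$ for a centered Gaussian pair. With
$R$ and its derivatives evaluated at $x-y$, formula \eqref{eq:CM} gives
\begin{equation}\label{eq:covariance}
\begin{split}
  \E[V(x)V(y)]=e^{\E[U^2]/2}\Big\{&Z_0(x)Z_0(y)+R
    +\big(\nabla m(x)-\nabla m(y)\big)\cdot\nabla R\\
  &-\nabla m(x)\cdot(\nabla^2R)\,\nabla m(y)+\tfrac12\abs{\nabla^2R}^2\Big\}.
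\end{split}
\end{equation}
By \eqref{eq:R} and \eqref{eq:gamma}, every quantity on the right other than
$\nabla^2R$ is bounded by $C$.
\end{proof}

For a box $Q$, let $\mu_1\le\mu_2\le\cdots$ be the Dirichlet eigenvalues of
$-\Delta$, with $L^2$-orthonormal eigenfunctions $e_j$. Let
$G_Q=\sum_j\mu_j^{-1}e_j\otimes e_j$ be the Green function; the series converges
in $L^2(Q\times Q)$. The maximum principle gives
$0\le G_{Q_r}(x,y)\le\frac1{2\pi}\log(\sqrt2\,r/\abs{x-y})$, and hence
\begin{equation}\label{eq:green}
  \iint_{Q_r\times Q_r}G_{Q_r}(x,y)^4\,dx\,dy\le Cr^4 .
\end{equation}
We give $H^1_0(Q)$ the scalar product $(f,g):=\int\nabla f\cdot\nabla g$. For a
bounded function $v$ on $Q$, define the operator $T[v]$ on $H^1_0(Q)$ by
$(T[v]f,g)=\int vfg$.

\begin{lemma}\label{lem:HS}
We have $\abs{\int vg^2}\le\norm{T[v]}_{\HS}\norm{\nabla g}_2^2$ for
$g\in H^1_0(Q)$, and the Hilbert--Schmidt norm is given by
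\[
  \norm{T[v]}_{\HS}^2=\iint_{Q\times Q}G_Q(x,y)^2\,v(x)v(y)\,dx\,dy .
\]
\end{lemma}

\begin{proof}
The Hilbert--Schmidt norm dominates the operator norm, which gives the inequality.
The functions $\mu_j^{-1/2}e_j$ form an orthonormal basis of $H^1_0(Q)$, so both
sides of the identity equal $\sum_{i,j}(\mu_i\mu_j)^{-1}(\int ve_ie_j)^2$.
\end{proof}

\begin{proposition}\label{prop:comparison}
For every $a>1$ there is $r_0(a)>0$ with the following property. For all
$r\in(0,r_0(a)]$ and $\eps\in(0,1)$ there is a Borel set $A=-A$ with
$\P(A)\ge\frac12$ on which
\begin{equation}\label{eq:comparison}
  \frac1a\le e^{2W}\le a\ \text{ in }Q_r,\qquad
  \frac1{2a}\norm{\nabla g}_2^2\le q_\eps(e^Wg)\le\frac a2\norm{\nabla g}_2^2
  \ \text{ for all }g\in H^1_0(Q_r).
\end{equation}
\end{proposition}

\begin{proof}
Let $Q=Q_r$ with $r\le1$. By \eqref{eq:R},
$\E\abs{W(x)-W(y)}^2=2(R(0)-R(x-y))\le C\abs{x-y}$. So \eqref{eq:dudley} gives
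$\E\sup_{Q}\abs W\le C\sqrt r$. The two lemmas, the Cauchy--Schwarz inequality,
\eqref{eq:green} and \eqref{eq:R} give
\[
  \E\norm{T[V]}_{\HS}^2
  \le Cr^2\Big(\iint_{Q\times Q}\big(1+\abs{\nabla^2R(x-y)}^4\big)\,dx\,dy\Big)^{1/2}
  \le Cr^3 .
\]
Choose $\eta>0$ with $e^{2\eta}+2\eta\le a$ and $e^{-2\eta}-2\eta\ge a^{-1}$, and
let
\[
  A_0:=\Big\{\sup_Q\abs W\le\eta,\ \norm{T[V]}_{\HS}\le\eta\Big\}.
\]
On $A_0$ the bounds \eqref{eq:comparison} follow from \eqref{eq:transform} and
Lemma~\ref{lem:HS}. By Markov's inequality,
$\P(A_0^c)\le C\eta^{-1}\sqrt r+C\eta^{-2}r^3$, which is at most $\frac14$ for
small $r$. Take $A:=A_0\cap(-A_0)$.
\end{proof}

\begin{theorem}\label{thm:small}
Let $a>1$ and $r\in(0,r_0(a)]$.
\begin{enumerate}[(i)]
\item There is $K=K(a,r)<\infty$ such that
$\E[\nu(Q_r,\lambda)]\le Ke^{\lambda/(a^5\kappa)}$ for all $\lambda\in\R$.
\item We have $\P(\lambda_1(Q_r)\le\lambda)\ge\frac12e^{a^6\lambda/\kappa}$ for all
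sufficiently negative $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $\eps$, take $A$ from Proposition~\ref{prop:comparison}. For $\omega\in A$
and $g\in H^1_0(Q_r)$ with $\norm g_2=1$, write $f:=e^{W(\omega)}g$ and
$s:=\norm{\nabla g}_2$. For every $h\in L^2(\R^2)$,
\begin{equation}\label{eq:perturb}
  q^{\omega+h}_\eps(f)=q^\omega_\eps(f)-\int h_\eps\,e^{2W(\omega)}g^2,
  \qquad a^{-1}\le\norm f_2^2\le a .
\end{equation}

(i) Suppose $\norm h_2\le t$, so that $\norm{h_\eps}_2\le t$. By
\eqref{eq:comparison}, the Cauchy--Schwarz inequality and \eqref{eq:lady},
\[
  q^{\omega+h}_\eps(f)\ge\frac{s^2}{2a}-a\sqrt\kappa\,ts
  \ge\frac{s^2}{2a}-\frac{s^2}{2a^2}-\frac{a^4\kappa t^2}2 .
\]
Hence $q^{\omega+h}_\eps(f)/\norm f_2^2\ge bs^2-\frac12a^5\kappa t^2$, where
$b:=(a-1)/(2a^3)>0$. Since multiplication by $e^{W(\omega)}$ is a linear bijection
of $H^1_0(Q_r)$, the min--max formula yields
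\[
  \lambda^\eps_n(Q_r)(\omega+h)\ge b\mu_n-\tfrac12a^5\kappa t^2
  \qquad\text{for all }n\ge1,\ \omega\in A,\ \norm h_2\le t .
\]
If $\lambda\le b\mu_n$, choose $t\ge0$ so that the right-hand side equals
$\lambda$. Then \eqref{eq:borell} gives
\[
  \P\big(\lambda_n^\eps(Q_r)<\lambda\big)
  \le\exp\Big(\frac{\lambda-b\mu_n}{a^5\kappa}\Big).
\]
This is trivially true for $\lambda>b\mu_n$ as well. The bound is independent of
$\eps$ and continuous in $\lambda$, so it also holds for
$\P(\lambda_n(Q_r)\le\lambda)$. Now sum over $n$. The sum converges because the
$\mu_n$ are the numbers $\pi^2r^{-2}(i^2+j^2)$ with integers $i,j\ge1$.

(ii) The ratio of the two sides of \eqref{eq:lady} is unchanged by dilations and
scalar multiples. As $\kappa$ is optimal, there is thus
$\varphi\in C_c^\infty(\R^2)$ with
$\norm\varphi_2=\norm{\nabla\varphi}_2=1$ and $\norm\varphi_4^2>\sqrt\kappa/a$.
For $t>0$ put
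\[
  s:=\frac{\sqrt\kappa\,t}{a^3},\qquad g(x):=s\varphi(sx),\qquad
  h:=\frac{t\,g^2}{\norm{g^2}_2}.
\]
Then $\norm g_2=1$, $\norm{\nabla g}_2=s$ and $\norm h_2=t$. Fix any $t$ so large
that $g$ is supported in $Q_r$. As $\eps\to0$ we have
$\int h_\eps g^2\to\int hg^2=ts\norm\varphi_4^2$, so
$\int h_\eps g^2\ge\sqrt\kappa\,ts/a$ for small $\eps$. Since $h_\eps\ge0$,
\eqref{eq:comparison} and \eqref{eq:perturb} give, for such $\eps$ and all
$\omega\in A$,
\[
  q^{\omega+h}_\eps(f)\le\frac{as^2}2-\frac{\sqrt\kappa\,ts}{a^2}
  =-\frac{\kappa t^2}{2a^5}\le-\frac{\kappa t^2}{2a^6}\norm f_2^2 .
\]
With $\lambda:=-\kappa t^2/(2a^6)$, inequality \eqref{eq:shift} therefore gives
\[
  \P\big(\lambda_1^\eps(Q_r)\le\lambda\big)\ge\P(A+h)
  \ge\tfrac12e^{-t^2/2}=\tfrac12e^{a^6\lambda/\kappa}.
\]
This passes to the limit $\eps\to0$ because $(-\infty,\lambda]$ is closed.
\end{proof}

\section{Construction and tail of the IDS}\label{sec:ids}

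It remains to pass from one small box to large ones.

\begin{theorem}\label{thm:ids}
There is a deterministic, nondecreasing, right-continuous function
$N:\R\to[0,\infty)$ with $N(-\infty)=0$ such that, almost surely,
$N_L(\lambda)\to N(\lambda)$ at every continuity point of $N$. For every rational
$r>0$ and every $\lambda\in\R$,
\begin{equation}\label{eq:sandwich}
  \E[N_r(\lambda)]\le N(\lambda)\le4\,\E[N_r(\lambda+13r^{-2})].
\end{equation}
\end{theorem}

The proof rests on the following standard bracketing.

\begin{lemma}\label{lem:bracketing}
Let $L>0$ and $0<\delta\le\ell$, and put
$I_\pm:=\{k\in\Z^2:\abs k_\infty\le\frac L{2\ell}\pm1\}$. Almost surely, for all
$\lambda\in\R$,
\[
  \sum_{k\in I_-}\nu(\ell k+Q_\ell,\lambda)\le\nu(Q_L,\lambda)
  \le\sum_{k\in I_+}\nu(\ell k+Q_{\ell+\delta},\lambda+3\delta^{-2}).
\]
\end{lemma}

\begin{proof}
Let $\alpha^\eps_n$ be the $n$-th eigenvalue of the direct sum of the Dirichlet
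operators $-\frac12\Delta-\xi_\eps+c_\eps$ on the boxes $\ell k+Q_\ell$,
$k\in I_-$. Define $\beta_n^\eps$ in the same way from the boxes
$\ell k+Q_{\ell+\delta}$, $k\in I_+$. We claim that
\begin{equation}\label{eq:bracket}
  \beta_n^\eps-3\delta^{-2}\le\lambda_n^\eps(Q_L)\le\alpha_n^\eps .
\end{equation}
The boxes of the first family are disjoint and lie in $Q_L$, so the upper bound
follows from \eqref{eq:minmax}.

For the lower bound, let $\psi(u)$ equal $1$ for $\abs u\le\frac{\ell-\delta}2$,
equal $0$ for $\abs u\ge\frac{\ell+\delta}2$, and equal
$\cos\big(\frac\pi{2\delta}(\abs u-\frac{\ell-\delta}2)\big)$ in between. The
Lipschitz functions $\chi_k(x):=\psi(x_1-\ell k_1)\psi(x_2-\ell k_2)$, $k\in\Z^2$,
satisfy $\sum_k\chi_k^2=1$ and $\sum_k\abs{\nabla\chi_k}^2\le\pi^2/(2\delta^2)$.
The map $f\mapsto(\chi_kf)_{k\in I_+}$ sends $H^1_0(Q_L)$ into
$\bigoplus_{k\in I_+}H^1_0(\ell k+Q_{\ell+\delta})$ and preserves the $L^2$ norm.
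Since $\sum_k\chi_k\nabla\chi_k=0$,
\[
  \sum_{k\in I_+}q_\eps(\chi_kf)
  =q_\eps(f)+\frac12\int\sum_k\abs{\nabla\chi_k}^2f^2
  \le q_\eps(f)+3\delta^{-2}\norm f_2^2 .
\]
The min--max formula now gives the lower bound in \eqref{eq:bracket}.

The $n$-th eigenvalue of a finite direct sum is a continuous function of the first
$n$ eigenvalues of each summand. So \eqref{eq:bracket} passes to the limit
$\eps\to0$, almost surely for all $n$. Counting eigenvalues gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ids}]
For each $x$, the eigenvalues on $x+Q$ are almost surely those on $Q$ for the noise
$\xi(\cdot+x)$, since this holds for every $\eps$. Divide the inequalities of
Lemma~\ref{lem:bracketing} by $L^2$, note that $\#I_\pm\sim L^2/\ell^2$, and apply
\eqref{eq:ergodic}. Almost surely, for all rational $\lambda$ and all rational
$0<\delta\le\ell$,
\begin{equation}\label{eq:chain}
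  \E[N_\ell(\lambda)]\le\liminf_{L\to\infty}N_L(\lambda)
  \le\limsup_{L\to\infty}N_L(\lambda)
  \le\Big(1+\frac\delta\ell\Big)^2\E[N_{\ell+\delta}(\lambda+3\delta^{-2})].
\end{equation}
Let $M(\lambda)\in[0,\infty]$ be the supremum of $\E[N_\ell(\lambda)]$ over rational
$\ell>0$, and put $N(\lambda):=M(\lambda+)$. On the left of \eqref{eq:chain}, take
the supremum over $\ell$. On the right, take $\delta=j$ and $\ell=j^2$, and let
$j\to\infty$. Approximating a real $\lambda$ by rationals from both sides, we
obtain, almost surely,
\[
  N(\lambda-)\le\liminf_{L\to\infty}N_L(\lambda)
  \le\limsup_{L\to\infty}N_L(\lambda)\le N(\lambda)\qquad\text{for all }\lambda\in\R .
\]

The first inequality in \eqref{eq:sandwich} holds by definition. The choice
$\delta=\ell=r/2$ on the right of \eqref{eq:chain} gives
$M(\lambda)\le4\,\E[N_r(\lambda+12r^{-2})]$ for rational $\lambda$, which implies
the second. Finally, \eqref{eq:sandwich} and Theorem~\ref{thm:small}(i) show that
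$N$ is finite and that $N(-\infty)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N(d\lambda)$ be the measure whose distribution function is the function $N$ of
Theorem~\ref{thm:ids}. Convergence of the distribution functions at continuity
points implies vague convergence. For the tail, fix $a>1$ and a rational
$r\in(0,r_0(a)]$. By \eqref{eq:sandwich} and Theorem~\ref{thm:small}, for all
sufficiently negative $\lambda$,
\[
  \frac1{2r^2}\exp\Big(\frac{a^6\lambda}\kappa\Big)\le N(\lambda)
  \le\frac{4K}{r^2}\exp\Big(\frac{\lambda+13r^{-2}}{a^5\kappa}\Big).
\]
Take logarithms, divide by $-\lambda$, and let $\lambda\to-\infty$ and then
$a\downarrow1$. This proves \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Fix $a>1$, a positive $r\le\min\{L,r_0(a)\}$ and a rational $\ell\ge L$. By
\eqref{eq:minmax} the eigenvalues decrease as the box grows, so
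\eqref{eq:sandwich} gives
\[
  \P(\lambda_1(Q_r)\le\lambda)\le\P(\lambda_1(Q_L)\le\lambda)
  \le\E[\nu(Q_\ell,\lambda)]\le\ell^2N(\lambda).
\]
Apply Theorem~\ref{thm:small}(ii) and \eqref{eq:tail}, and let $a\downarrow1$.
\end{proof}

\appendix
\section{Convergence of the eigenvalues}\label{sec:convergence}

The following known fact underlies Definition~\ref{def:eigenvalues}. We argue with
quadratic forms, as in \cite{MvZ,MO}, using \eqref{eq:covariance} in place of Besov
estimates.

\begin{proposition}
For every box $Q$ and every $n$, $\lambda_n^\eps(Q)$ converges in probability as
$\eps\to0$ to a finite limit $\lambda_n(Q)$. Almost surely,
$\lambda_n(Q)\to\infty$ as $n\to\infty$.
\end{proposition}

\begin{proof}
By translation we may take $Q=Q_L$. We now show the dependence on $\eps$ by a
superscript, and put $T^\eps:=T[V^\eps]$. By dominated convergence in the proof of
\eqref{eq:R}, $R_\eps$ and $\nabla R_\eps$ converge uniformly and $\nabla^2R_\eps$
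converges in $L^4$. Also
$\E[Y^\eps(x)Y^{\eps'}(y)]=R_{(\eps+\eps')/2}(x-y)$.

The field $Y^\eps-Y^{\eps'}$ has covariance
$R_\eps+R_{\eps'}-2R_{(\eps+\eps')/2}$, whose gradient tends to zero uniformly as
$\eps,\eps'\to0$. By \eqref{eq:dudley}, $W^\eps$ converges in
$L^1(\P;C(\overline Q))$ to some $W^0$.

Next, repeat the proof of Lemma~\ref{lem:covariance} with
$U=2W^\eps(x)+2W^{\eps'}(y)$. It shows that $\E[V^\eps(x)V^{\eps'}(y)]$ is given by
\eqref{eq:covariance} with $R=R_{(\eps+\eps')/2}$. In that formula one uses
$\gamma_\eps$ and $m=\E[UY^\eps(\cdot)]$ at the point $x$, and $\gamma_{\eps'}$ and
$m=\E[UY^{\eps'}(\cdot)]$ at the point $y$. The result is a quadratic polynomial in
$\nabla^2R(x-y)$ whose coefficients are bounded and converge uniformly in $(x,y)$.
It therefore converges in $L^2(Q\times Q)$ as $\eps,\eps'\to0$. By
\eqref{eq:green} and the polarized identity of Lemma~\ref{lem:HS},
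$\E\langle T^\eps,T^{\eps'}\rangle_{\HS}$ has a finite limit. Hence
$\E\norm{T^\eps-T^{\eps'}}_{\HS}^2\to0$, and $T^\eps$ converges in mean square to a
random Hilbert--Schmidt operator $T^0$.

For $\eps\in[0,1)$ and $g\in H^1_0(Q)$, put
\[
  \mathcal E_\eps(g):=\frac12\int e^{2W^\eps}\abs{\nabla g}^2-(T^\eps g,g),\qquad
  \mathcal M_\eps(g):=\int e^{2W^\eps}g^2 .
\]
By \eqref{eq:transform}, for $\eps>0$ the $n$-th min--max value of
$\mathcal E_\eps/\mathcal M_\eps$ is $\lambda_n^\eps(Q)$. Let $\lambda_n(Q)$ be
this value for $\eps=0$. Truncating the matrix of $T^0$ in the basis
$(\mu_j^{-1/2}e_j)$ shows that for every $\eta>0$ there is a random $D_\eta<\infty$
with $\abs{(T^0g,g)}\le\eta\norm{\nabla g}_2^2+D_\eta\norm g_2^2$. So there are
random $\theta,D\in(0,\infty)$ such that
\[
  \mathcal E_0(g)+D\mathcal M_0(g)\ge\theta\norm{\nabla g}_2^2
  \qquad\text{for all }g\in H^1_0(Q).
\]
In particular, $\lambda_n(Q)$ is finite and
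$\lambda_n(Q)+D\ge\theta e^{-2\sup_Q\abs{W^0}}\mu_n\to\infty$.

Every sequence $\eps\to0$ has a subsequence along which $W^\eps\to W^0$ and
$T^\eps\to T^0$ almost surely. Along it, by the last display and Poincar\'e's
inequality, the ratios
$(\mathcal E_\eps+D\mathcal M_\eps)/(\mathcal E_0+D\mathcal M_0)$ and
$\mathcal M_\eps/\mathcal M_0$ tend to $1$ uniformly on
$H^1_0(Q)\setminus\{0\}$. Thus $\lambda_n^\eps(Q)+D\to\lambda_n(Q)+D$ almost surely
along the subsequence, which proves convergence in probability.
\end{proof}

\end{document}
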